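\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\lb}{\lambda}
\newcommand{\ch}{{\rm ch}}
\newcommand{\sh}{{\rm sh}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\osc}{{\rm osc}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cU}{{\cal U}}

\begin{document}

\begin{center}
{\Large\bf Volume uniformity of the large $N$ expansion\\[3mm]
in hyperbolic sigma-models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{6mm}

{\small {\bf Abstract.} For the ${\rm SO}(1,N)$ sigma-models on periodic
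lattices of dimension $d\geq2$, the $1/N$ expansion of invariant correlation
functions is shown to be asymptotic uniformly in the volume, at every
coupling. The remainder after $k$ terms is bounded by $C^{k+1}k!\,N^{-k}$.
The correlation functions and all their expansion coefficients have
thermodynamic limits, and the limit commutes with the expansion. The same
holds for perturbation theory at fixed $N$. The absent mass gap is replaced
by convexity, which is used both in a surface energy estimate and in a
Langevin equation with complex coupling.}

\section{Introduction}

The large $N$ saddle point of a hyperbolic sigma-model is massless in
infinite volume, whatever the coupling. Niedermaier and Seiler \cite{NS}
proved that the expansion around it is asymptotic on each fixed lattice, and
posed the problem of making the result uniform in the volume. Kupiainen's
solution of that problem for the compact models \cite{kupi} needs a mass gap.
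In the noncompact case even the termwise limit is delicate, since single
diagrams diverge. For $d=2$ Duncan, Niedermaier and Weisz \cite{DNW} verified
the cancellation of these divergences to next-to-leading order. Among massless
compact systems, low temperature expansions are known to be asymptotic in
infinite volume for the plane rotator \cite{BFLLS} and for the ${\rm O}(N)$
models in $d\geq3$, see \cite{GO} and the references there.

Here we solve the problem for all $d\geq2$ and all values of
$\lb=(N+1)/\beta$, and also control the dependence on the order. The main
result, Theorem 6.1, bounds the remainder after $k$ terms by
$C^{k+1}k!\,N^{-k}$, with $C$ independent of $k$, $N$ and the volume
$V=L^d$. It also gives the thermodynamic limit of the exact correlators and of
every coefficient, with a power law rate.

The proof combines two estimates whose ranges overlap. Finite size effects
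are $O(N^{1/2}L^{-\alpha})$, hence exponentially small in $N$ once
$L\geq e^{cN}$ (Section 3). For $L\leq e^{cN}$ the correlators agree, up to
exponentially small errors, with almost holomorphic functions of $N^{-1/2}$
(Sections 4 and 5). No Feynman diagram has to be estimated.

Several ingredients are borrowed. Convexity in horospherical coordinates is
due to Spencer and Zirnbauer \cite{SZ} and, in the form needed here, to
\cite{NS}. Subadditivity and convexity give rates of convergence for gradient
models in \cite{Dario}. Langevin dynamics was used to prove asymptoticity for
the massive $\Phi^4_2$ model in \cite{SZZ}, and its complex version goes back
to Parisi and Klauder. The passage from almost holomorphic extensions to
factorial bounds is Dyn'kin's \cite{Dyn}.

\section{Horospherical coordinates and a priori bounds}

Let $G$ be a finite connected graph with vertex set $\Lambda$, $|\Lambda|=V$,
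and oriented edge set $\cE$. The spins $n_x$ take values in the hyperboloid
$\mathbb{H}_N=\{n\in\R^{1,N}\,|\,n\cdot n=1,\ n^0>0\}$, $N\geq2$, with invariant
measure $d\Omega$. The action is $\beta\sum_{(x,y)\in\cE}(n_x\cdot n_y-1)$, and
the spin at a site $x_0$ is frozen to $(1,0,\ldots,0)$. By unimodularity of
${\rm SO}_0(1,N)$, neither the partition function $Z_G$ nor the averages
$\bra\;\ket_G$ of invariant functions depend on $x_0$ \cite[Section 2]{NS}.

Our concern is the periodic lattice $(\Z/L\Z)^d$, $d\geq2$, $L\geq3$. There we
take $x_0=0$, write $\bra\;\ket_L$ for the average and $|x|$ for the distance to
$0$ in the maximum norm. We study
\begin{equation}
\cO=\prod_{i=1}^r n_{x_i}\cdot n_{y_i}\,,\qquad
x_i,y_i\in Q_D:=\{0,\ldots,D-1\}^d\,,\quad 2\leq D\leq L\,.
\label{obs}
\end{equation}
Up to a translation every set of points is of this form. The connected function
$W_r(x_1,y_1;\ldots;x_r,y_r)$ is the joint cumulant of the $r$ variables
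$n_{x_i}\cdot n_{y_i}-1$. Two regimes are treated together by writing
$N-1=\lb\beta+\kappa$:
\begin{itemize}
\item[(I)] large $N$: $\lb>0$ is fixed, $\kappa=-2$, and $N=2,3,\ldots$;
\item[(II)] low temperature: $N$ is fixed, $\lb=0$, $\kappa=N-1$, and $\beta\geq1$.
\end{itemize}
The corresponding values of $\beta$ are called admissible. Positive constants
$C,c,\alpha$ may change from line to line and depend only on $d,r,\lb,\kappa$.
In particular $\beta\geq c$ and $N\leq C\beta$, and $D^C$ absorbs constant
factors.

Horospherical coordinates $(t,\vec s\,)\in\R\times\R^{N-1}$ are defined by
$n^0+n^1=e^t$ and $(n^2,\ldots,n^N)=e^t\vec s$. In them
\begin{equation}
n_x\cdot n_y=\ch(t_x-t_y)+\tfrac12e^{t_x+t_y}(\vec s_x-\vec s_y)^2\,,\qquad
d\Omega=e^{(N-1)t}dt\,d\vec s\,.
\label{horo}
\end{equation}
For an edge $e=(x,y)$ put $\nabla_eh=h_y-h_x$ and $h_e=(h_x+h_y)/2$. A function
$h$ on $\Lambda$ acts on $\ell^2(\cE)$ as multiplication by $h_e$. We write
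$|\cdot|$ for $\ell^2$ norms and $\|\cdot\|_{\rm HS}$ for the Hilbert--Schmidt
norm. Let $A_t=e^t\nabla$, acting on functions that vanish at $x_0$, and let
$Y(t)$ be the orthogonal projection onto its range. Integrating out $\vec s$
gives the law $\nu\propto e^{-\cS(t)}dt$ of $t$, where
\begin{align}
\cS(t)&=\beta\sum_e(\ch\nabla_et-1)+\frac{N-1}{2}\,\Phi(t)
-(N-1)\sum_{x\neq x_0}t_x\,,\label{Seff}\\
\Phi(t)&=\ln\det A_t^TA_t=\ln\sum_{T}\prod_{e\in T}e^{2t_e}\,.\label{Phi}
\end{align}
The last sum runs over spanning trees, by the matrix-tree theorem. Both $\cS$
and $Y$ are unchanged when a constant is added to $t$, so we regard $\nu$ as a
measure on functions modulo constants.

Given $t$, the $N-1$ components of $(e^{t_e}\nabla_e\vec s\,)_{e\in\cE}$ are
independent centered Gaussian vectors with covariance $Y(t)/\beta$. Write
$\vec s_{x_i}-\vec s_{y_i}$ as a sum along a shortest path in $Q_D$ and apply
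Wick's theorem. The conditional expectation $O(t)$ of $\cO$ is then a
polynomial in
\begin{equation}
\frac1\beta\,,\quad\frac{N-1}{\beta}\,,\quad e^{(t_z-t_{z'})/2}\,,\quad
Y_{ee'}(t)\qquad(z,z',e,e'\ \mbox{in}\ Q_D)\,.
\label{poly}
\end{equation}
It does not depend on $L$, its degree is at most $C$, and the moduli of its
coefficients sum to at most $D^C$.

LEMMA 2.1. {\it On every connected graph:

(a) $\frac12\Phi(t)+\frac12\Phi(t')-\Phi\big(\frac{t+t'}2\big)\geq
\frac14\|Y(t)-Y(t')\|^2_{\rm HS}$. In particular $\Phi$ is convex.

(b) Let $f$ be bounded and $1$-Lipschitz for the distance
\[
{\rm dist}(t,t')^2=|\nabla t-\nabla t'|^2+\|Y(t)-Y(t')\|_{\rm HS}^2\,.
\]
If $\nu'$ is a probability measure with $\nu'\leq e^{\Theta}\nu$, then
$|\nu'(f)-\nu(f)|^2\leq4\Theta/\min(\beta,N-1)$.}

{\it Proof.} (a) With $m=(t+t')/2$ one has $A_t^TA_{t'}=A_m^TA_m$. For the
isometries $I_t=A_t(A_t^TA_t)^{-1/2}$ the left hand side therefore equals
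$-\ln\det I_t^TI_{t'}=-\sum_i\ln\sigma_i$, where $\sigma_i\in(0,1]$ are the
singular values of $I_t^TI_{t'}$. Now $-\ln\sigma\geq(1-\sigma^2)/2$, and
$\sum_i(1-\sigma_i^2)=V-1-\Tr\,Y(t)Y(t')=\frac12\|Y(t)-Y(t')\|_{\rm HS}^2$.

(b) We follow Maurey's argument \cite{Maurey}. Let $a=\min(\beta,N-1)/8$. By (a)
and $\ch''\geq1$,
$\frac12\cS(t)+\frac12\cS(t')-\cS(m)\geq a\,{\rm dist}(t,t')^2$. Thus for real
$q$
\[
e^{qf(t)-\cS(t)}\,e^{-qf(t')-\cS(t')}\leq e^{q^2/8a}\,e^{-2\cS(m)}\,.
\]
The Pr\'ekopa--Leindler inequality gives
$\nu(e^{qf})\nu(e^{-qf})\leq e^{q^2/8a}$. Two applications of Jensen's
inequality yield $q(\nu'(f)-\nu(f))\leq\Theta+q^2/8a$, and we optimize in $q$.
$\Box$

Let $R_{xy}$ be the effective resistance in $G$ with unit conductances. It is at
most the graph distance. On the periodic lattice $R_{0x}$ is comparable to
$\ln(1+|x|)$ for $d=2$ and bounded for $d\geq3$, uniformly in $L$.

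LEMMA 2.2. {\it On every connected graph:

(a) $\bra(n_x\cdot n_y)^p\ket_G\leq\exp\{p(p+N-1)R_{xy}/2\beta\}$ for $p\geq1$.

(b) If $e$ is a new edge joining two sites at distance $m$ in $G$, then
$Z_{G+e}\geq e^{-C\beta m}Z_G$.}

{\it Proof.} (a) Take $x_0=x$ and let $g(q)=\ln\nu(e^{q(t_y-t_x)})$. Moving the
frozen spin from $x$ to $y$ multiplies $e^{-\cS}$ by $e^{(1-N)(t_y-t_x)}$ and
does not change $Z_G$. Hence $g(1-N)=g(0)=0$. Since $\cS''\geq-\beta\Delta$, the
Brascamp--Lieb variance inequality \cite{BL} gives $g''\leq R_{xy}/\beta$. So
$g(q)-q(q+N-1)R_{xy}/2\beta$ is concave with zeros at $1-N$ and $0$, and is
nonpositive for $q\geq0$. Finally $e^{t_y-t_x}=n_y^0+n_y^1$ and
$n_y^0=n_x\cdot n_y$. The symmetry $n^1\mapsto-n^1$ and convexity give
$\bra(n_y^0)^p\ket\leq e^{g(p)}$.

(b) Let $e=(x,y)$, $x_0=x$. The density of $n_y$ with respect to $d\Omega$ is
radial. At $t_y=0$ it is a mixture of centered isotropic Gaussians in
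$\vec s_y$, and there $n_x\cdot n_y=1+\vec s_y^{\;2}/2$. So the density
decreases with the distance from $n_x$. By (a), that distance is at most
$u=\ln4+Nm/2\beta$ with probability at least $1/2$. It is therefore at most $1$
with probability at least
\[
\frac12\int_0^1\sh^{N-1}v\,dv\Big/\int_0^u\sh^{N-1}v\,dv\geq\frac{e^{-Nu}}{2N}\,.
\]
Thus $Z_{G+e}/Z_G=\bra e^{-\beta(n_x\cdot n_y-1)}\ket_G\geq e^{-\beta-Nu}/2N$.
$\Box$

On the periodic lattice, (a) and H\"older's inequality imply
\begin{equation}
\nu(O^2)\leq\bra\cO^2\ket_L\leq D^C\,.
\label{apriori}
\end{equation}

\section{The thermodynamic limit}

PROPOSITION 3.1. {\it For all admissible $\beta$ and $L'\geq L$,}
\begin{equation}
|\bra\cO\ket_L-\bra\cO\ket_{L'}|\leq D^C\beta^{1/2}L^{-\alpha}\,.
\label{rate}
\end{equation}

{\it Remark.} Every pair $N\geq2$, $\beta>0$ belongs to regime (I) for some
$\lb$. So invariant correlators have a thermodynamic limit at all temperatures.

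{\it Proof.} We (a) cut the lattice into blocks, (b) replace $O$ by a Lipschitz
function, and (c) compare its spatial average before and after cutting.

(a) Let $G$ be the periodic lattice on $\{0,\ldots,L-1\}^d$ and
$1\leq\ell\leq L$. The blocks are its intersections with the cubes $z+Q_\ell$,
$z\in\ell\Z^d$. The subgraph $G'$ consists of the non-winding edges inside the
blocks and, for each corner $z\neq0$, the edge from $z-\hat\mu$ to $z$, where
$\mu$ is the first index with $z_\mu>0$. These links join the blocks into a
tree. The number $m$ of missing edges is at most $2dV/\ell$.

Restore them block by block, in lexicographic order. For the block at $z$ add
first the remaining edges $(z-\hat\mu,z)$, and then the other edges entering
its lower faces, in lexicographic order. Each new edge closes a plaquette. Add
the winding edges last. The first one in each direction closes a cycle of
length $L$, and the others close plaquettes. By Lemma 2.2(b),
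$\ln(Z_{G'}/Z_G)\leq C\beta(m+dL)\leq C\beta V/\ell$, where $d\geq2$ is used.
The Boltzmann factor of an edge is at most one, so
\begin{equation}
\nu_G\leq e^{C\beta V/\ell}\,\nu_{G'}\,.
\label{dom}
\end{equation}
Extend $Y_{G'}$ by zero to the missing edges. The ranges of $Y_G$ and $Y_{G'}$
both have dimension $V-1$. Both contain the vectors $e^t\nabla h$ with
$\nabla h=0$ on the missing edges, a subspace of codimension at most $m$. Hence
\begin{equation}
\|Y_G(t)-Y_{G'}(t)\|_{\rm HS}^2\leq2m\,.
\label{rank}
\end{equation}
Moreover $Y_{G'}$ restricts on each block to the projection $Y$ of that block.
By (\ref{Seff}) and (\ref{Phi}), the law under $\nu_{G'}$ of the gradients in a
block is the measure $\nu$ of that block, with the spin at its corner frozen.

(b) In (\ref{poly}) replace each $t_z-t_{z'}$ by the nearest point of $[-M,M]$,
and call the result $f$. As a function of the variables $\nabla_et$ and
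$Y_{ee'}\in[-1,1]$ in $Q_D$, it is bounded and Lipschitz with constant
$D^Ce^{CM}$. With $\mathfrak m=\max_{z,z'\in Q_D}2n_z\cdot n_{z'}$ we have
$e^{|t_z-t_{z'}|}\leq\mathfrak m$, and therefore
$|O-f|\leq D^Ce^{-M}\mathfrak m^C$. By Lemma 2.2(a),
$\nu_G(|O-f|)\leq D^Ce^{-M}$, and likewise for every translate. Let $\bar f$ be
the average of the $V$ translates of $f$. Translation invariance of
$\bra\;\ket_L$ gives
\[
|\bra\cO\ket_L-\nu_G(\bar f\,)|\leq D^Ce^{-M}\,.
\]

(c) Each variable enters at most $D^d$ translates. By the Cauchy--Schwarz
inequality, $\bar f$ has Lipschitz constant $D^Ce^{CM}V^{-1/2}$ in
$(\nabla t,Y)$. Using (\ref{rank}) we replace $Y_G$ by $Y_{G'}$ in $\bar f$.
Using (\ref{dom}) and Lemma 2.1(b) on $G'$ we then replace $\nu_G$ by
$\nu_{G'}$. The total error is at most $D^Ce^{CM}(\beta/\ell)^{1/2}$.

All but a fraction $C(D/\ell+\ell/L)$ of the translates of $Q_D$ lie inside a
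complete block. Let $f_\ell$ be $\ell^{-d}$ times the sum, over the translates
inside $Q_\ell$, of the averages of $f$ in the model on $Q_\ell$. This number
does not depend on $L$, and
\[
|\bra\cO\ket_L-f_\ell|\leq D^C\Big[e^{-M}+e^{CM}\big((\beta/\ell)^{1/2}+\ell/L\big)\Big]\,.
\]
Apply this to $L$ and $L'$ with the same $\ell=\lfloor L^{1/2}\rfloor$ and
$M=\alpha\ln L$, where $\alpha$ is small. $\Box$

\section{The effective action for complex fields}

From now on $G$ is the periodic lattice. We represent $t$ in the space $\cH$ of
real functions of zero mean, with complexification $\cH_{\mathbb C}$. Primes
denote derivatives on $\cH$. With $\eps=\beta^{-1/2}$,
\begin{equation}
\cS/\beta=F(t)+\lb t_0+\kappa\eps^2\big(\tfrac12\Phi(t)+t_0\big)\,,\qquad
F(t):=\sum_e(\ch\nabla_et-1)+\frac\lb2\,\Phi(t)\,.
\label{F}
\end{equation}
Translation invariance gives $F'(0)=\Phi'(0)=0$. Let $t^*$ be the minimizer of
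$F(t)+\lb t_0$. It vanishes in regime (II). In regime (I) it is the saddle
point of \cite[Section 3]{NS}, where it is shown that
\begin{equation}
e^{t^*_x-t^*_0}=1+\frac\lb V\sum_{p\neq0}\frac{1-\cos p\cdot x}{E_p+\omega_-}\,,
\qquad-\frac4{2d+1}\sin^2\frac\pi L<\omega_-<0\,.
\label{saddle}
\end{equation}
Here $E_p=\sum_\mu4\sin^2(p_\mu/2)$, and the lattice momenta $p$ are taken in
$(-\pi,\pi]^d$.

In $d=2$ neither $t^*$ nor the fluctuations around it are bounded uniformly in
$L$, so we measure fields by their mean oscillation. For a cube $Q$ of the
periodic lattice, of side at most $L$, let $h_Q={\rm av}_Qh$ be the average and
\[
\osc_q(h,Q)=\big({\rm av}_Q|h-h_Q|^q\big)^{1/q}\,,\qquad
\|h\|_*=\max_Q\osc_1(h,Q)\,.
\]
For constants $K,\delta_1,\delta$ define the convex, translation invariant sets
\begin{align*}
\cK&=\{u+v\in\cH\;|\;u,v\ \mbox{real},\ \max|u|\leq K,\ \|v\|_*\leq\delta_1\}\,,\\
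\cU&=\cK+\{\phi\in\cH_{\mathbb C}\;|\;\|\phi\|_*<\delta\}\,.
\end{align*}
Put $\cL_p=\ln(20/|p|)$ if $d=2$ and $\cL_p=1$ if $d\geq3$. Put $w_p=\cL_p$ in
regime (I) and $w_p=1$ in regime (II). In terms of the unitary Fourier transform
define
\[
[h]_b^2=\sum_{p\neq0}E_p\cL_p^{1+b}|\hat h_p|^2\,,\qquad
\|h\|_b^2=\sum_{p\neq0}E_pw_p^{1+b}|\hat h_p|^2\,.
\]
Let $\Gamma$ be the Fourier multiplier $C_0E_pw_p$, with a constant $C_0$, and
\[
\Psi(t)=t-\Gamma^{-1}F'(t)\,,\qquad\Psi_1(t)=-\tfrac12\Gamma^{-1}\Phi'(t)\,,\qquad
j=\Gamma^{-1}(\delta_{\cdot\,0}-1/V)\,.
\]
Then $\Psi(0)=\Psi_1(0)=0$ and $t^*=\Psi(t^*)-\lb j$.

PROPOSITION 4.1. {\it There are positive constants
$K,\delta_1,\delta,C_0,\gamma$ and $b_1\leq1/2$, independent of $L$, for which
the following holds in the norm $\|\cdot\|:=\|\cdot\|_{-b_1}$.

(a) $Y$, $\Psi$ and $\Psi_1$ extend holomorphically to $\cU$. There $Y$ has
operator norm at most $C$, the map $\Psi$ is $(1-2\gamma)$-Lipschitz, and
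$\Psi_1$ is $C\ln V$-Lipschitz.

(b) $t^*\in\cK$, $\;\|t^*\|\leq C$, and $\|j\|^2\leq C\ln V$.}

{\it Remark.} In regime (I) with $d=2$ the natural norm is $\|\cdot\|_0$, but
the saddle point is not bounded in it. This is the reason for taking $b_1>0$.

We first collect some standard facts, all uniform in $L$. One has
\begin{equation}
|h_x-h_y|\leq C\rho(x-y)\|h\|_*\,,\qquad\rho(x):=\ln(3+|x|)\,,\qquad
\|\rho\|_*\leq C\,.
\label{bmo}
\end{equation}
Composing a real function with a Lipschitz map multiplies $\|\cdot\|_*$ by at
most twice the Lipschitz constant. The Sobolev--Poincar\'e inequality on a cube
of side $m$ reads
\begin{equation}
\osc_q(h,Q)^2\leq Cm^{2-d}\sum_{e\subset Q}|\nabla_eh|^2\,,
\label{sob}
\end{equation}
for $q\leq2+2/d$, and for $q\leq6$ if $d=2$. In particular
$\|h\|_*\leq C|\nabla h|\leq C\|h\|$. By the John--Nirenberg inequality there
is $\delta_0>0$ with
\begin{equation}
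{\rm av}_Q\,e^{2(d+1)|h-h_Q|}\leq C\qquad\mbox{if}\quad\|h\|_*\leq3\delta_0\,.
\label{JN}
\end{equation}

Identify an edge with its initial point and its direction. Then $P:=Y(0)$ is a
matrix valued Fourier multiplier, whose $n$-th derivatives are $O(|p|^{-n})$. A
dyadic decomposition in $p$ and Poisson summation give
$|P_{ef}|\leq C(1+|e-f|)^{-d}$, with one more power of decay for first
differences. So $P$ is a Calder\'on--Zygmund operator. On a space with a
doubling measure such an operator is bounded on $L^2(\varpi)$ by a constant
times $\sup_B{\rm av}_B\varpi\;{\rm av}_B\varpi^{-1}$, the supremum being over
balls. The constant depends only on the doubling constant, the kernel bounds
and the $L^2$ norm \cite{NRV}. By (\ref{bmo}) and (\ref{JN}) this yields, for
complex $h$,
\begin{equation}
\|e^hPe^{-h}\|_{\rm op}\leq C\qquad\mbox{if}\quad\|h\|_*\leq3\delta_0\,.
\label{A2}
\end{equation}

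Differentiation of $Y=A_t(A_t^TA_t)^{-1}A_t^T$ and of (\ref{Phi}) gives, for
real $t$,
\begin{gather}
\partial_gY=gY+Yg-2YgY\,,\qquad\partial_h\Phi=2\,\Tr\,hY\,,\label{dY}\\
\Phi''(t)(h,g)=2\sum_{e,f}Y_{ef}^2\,(h_e-h_f)(g_e-g_f)\,.\label{hess}
\end{gather}

LEMMA 4.2. {\it Let $K\geq0$ and $\delta_1\leq\delta_0$. There are
$\delta,C>0$ and $0<b_0\leq1/2$, depending only on $K$ and $d$, such that $Y$
and $\Phi'$ extend holomorphically to $\cU$, with $\|Y\|_{\rm op}\leq C$ and}
\begin{equation}
|\Phi''(t)(h,g)|\leq C\,[h]_{-b}\,[g]_b\qquad(t\in\cU,\ |b|\leq b_0)\,.
\label{upper}
\end{equation}

{\it Proof.} Let $\Pi(t)=e^tPe^{-t}$ and $X(t)=\Pi(t)-\Pi(-t)=\Pi-\Pi^T$. For
real $t$ the idempotent $\Pi$ has the same range as $Y$, so $Y\Pi=\Pi$ and
$Y\Pi^T=Y$. Also $X$ is real antisymmetric. This gives the Kerzman--Stein
formula \cite{KS}
\[
Y=\Pi U\,,\qquad U:=(1+X)^{-1}\,,\qquad\|U\|_{\rm op}\leq1\,.
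\]
For $t^\circ\in\cK$ the operators $e^v\Pi(\pm(t^\circ+\phi))e^{-v}$ are entire
in $(\phi,v)$. By (\ref{A2}) they are bounded by $Ce^{2K}$ when
$\|\phi\|_*,\|v\|_*\leq\delta_0$. By the Schwarz lemma there is
$\delta\leq\delta_0$ such that
\[
\|e^vX(t^\circ+\phi)e^{-v}-X(t^\circ)\|_{\rm op}\leq\tfrac12\qquad
\mbox{if}\quad\|\phi\|_*,\|v\|_*\leq\delta\,.
\]
Thus $U$ and $Y$ are holomorphic on $\cU$, and $e^vUe^{-v}$, $e^vYe^{-v}$ are
bounded there. Equation (\ref{dY}) extends $\Phi'$, and (\ref{hess}) persists
by analyticity.

For a matrix $B$ set $\|B\|^2_{{\rm HS},b}=\sum_{e,f}\rho(e-f)^b|B_{ef}|^2$. If
$b_0$ is small, the functions $v=\pm\frac b2\ln\rho(\cdot-f)$ satisfy
$\|v\|_*\leq\delta$ for all $f$ and $|b|\leq b_0$. Working column by column, or
row by row, we see that left and right multiplication by $U$ or $Y$ is bounded
in $\|\cdot\|_{{\rm HS},b}$. Furthermore
\[
[Y,h]=[\Pi,h]\,U-Y\,[X,h]\,U\,,
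\]
and the right hand side of (\ref{hess}) is at most
$2\|[Y,h]\|_{{\rm HS},-b}\|[Y,g]\|_{{\rm HS},b}$ in modulus. It remains to prove
\begin{equation}
\sum_{e,f}\rho(e-f)^b\,\frac{e^{2|t_e-t_f|}\,|h_e-h_f|^2}{(1+|e-f|)^{2d}}
\leq C\,[h]_b^2\qquad(t\in\cU,\ |b|\leq\tfrac12)\,,
\label{comm}
\end{equation}
since up to a constant the left hand side dominates
$\|[\Pi(\pm t),h]\|^2_{{\rm HS},b}$.

For $m=1,2,4,\ldots\leq L$ consider the pairs with $m\leq1+|e-f|<2m$. Choose
cubes of side $\min(8m,L)$, with bounded overlap, such that each pair lies in
one of them. By H\"older's inequality and (\ref{JN}), these pairs contribute at
most
\[
C\rho(m)^b\sum_Q\osc_q(h,Q)^2\,,\qquad q=2+2/d\,.
\]
For $d\geq3$ this is at most $C\rho(m)^bm^{2-d}|\nabla h|^2$ by (\ref{sob}),
which is summable over $m$.

For $d=2$ we have $q=3$. Split $h=h^<+h^>$, where $h^<$ contains the momenta
$|p|\leq m^{-1/2}$. By (\ref{sob}),
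$\sum_Q\osc_3(h^<,Q)^2\leq C|\nabla h^<|^2$. For $h^>$ use
$\osc_3^2\leq\osc_2\,\osc_6$, together with
\[
\sum_Q\osc_2(h^>,Q)^2\leq Cm^{-2}|h^>|^2\leq Cm^{-1}|\nabla h|^2\,,\qquad
\sum_Q\osc_6(h^>,Q)^2\leq C|\nabla h|^2\,.
\]
So $h^>$ contributes at most $C\rho(m)^bm^{-1/2}|\nabla h|^2$, which is
summable. Finally the sum of $\rho(m)^b$ over dyadic $m\leq|p|^{-2}$ is at most
$C\cL_p^{1+b}$. This proves (\ref{comm}). $\Box$

LEMMA 4.3. {\it There is $\delta_1\in(0,\delta_0]$ such that for every $K$, all
$t\in\cK$ and all $h\in\cH$,}
\[
\Phi''(t)(h,h)+|\nabla h|^2\geq c(K)\,[h]_0^2\,,\qquad c(K)>0\,.
\]

{\it Proof.} Since $\Phi''\geq0$, only $d=2$ needs an argument. By (\ref{hess}),
$\Phi''(t)(h,h)=2\|[Y,h]\|^2_{\rm HS}$. First let $t=0$. Replacing $h_e$ by the
value of $h$ at the initial point of $e$ changes $\|[P,h]\|_{\rm HS}$ by at most
$|\nabla h|$. After this replacement, the block of the commutator between edges
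of direction $1$ has squared norm
\[
\sum_p|\hat h_p|^2\,\frac1V\sum_k|P_{11}(k+p)-P_{11}(k)|^2\,,\qquad
P_{11}(k)=\frac{4\sin^2(k_1/2)}{E_k}\,.
\]
Let $\vartheta,\vartheta_p$ be the polar angles of $k,p$. For
$C|p|\leq|k|\leq1/C$ the difference has modulus
\[
\frac{|p|}{|k|}\Big(|\sin2\vartheta\,\sin(\vartheta-\vartheta_p)|
+O(|p|/|k|+|k|^2)\Big)\,.
\]
We keep the sectors in which both sines exceed $1/4$ in modulus. Since
$|p|\geq2\pi/L$, the normalized sum over $k$ is at least
$c|p|^2(\ln(1/|p|)-C)$. Together with $\Phi''\geq0$ this proves the claim at
$t=0$.

Lemma 4.2 with $K=0$ and the Schwarz lemma give
$|(\Phi''(v)-\Phi''(0))(h,h)|\leq C\|v\|_*[h]_0^2$ for small $\|v\|_*$. So the
claim holds at real $v$ with $\|v\|_*\leq\delta_1$, if $\delta_1$ is small.
Finally, (\ref{dY}) and $[u,h]=0$ imply
$\|\partial_u[Y,h]\|_{\rm HS}\leq6\max|u|\,\|[Y,h]\|_{\rm HS}$ at every real
$t$. Integrating from $v$ to $v+u$ gives
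$\Phi''(v+u)\geq e^{-12K}\Phi''(v)$. $\Box$

{\it Proof of the Proposition.} Take $\delta_1$ from Lemma 4.3. In
(\ref{saddle}) one has $\frac45E_p\leq E_p+\omega_-\leq E_p$, so
$e^{t^*_x-t^*_0}$ is comparable to $1+\lb R_{0x}$. Hence $t^*$ is bounded,
except in regime (I) with $d=2$. In that case $t^*-t^*_0$ differs from
$\ln(M+\rho)$ by a function bounded in terms of $M$ and $\lb$. Since
$\|\ln(M+\rho)\|_*\leq C/M$, we can fix $M$, and then $K$, so that $t^*\in\cK$.

On $\cU$ the gradients $\nabla_et$ are bounded, by (\ref{bmo}). Lemma 4.2 thus
gives $|F''(t)(h,g)|\leq C\|h\|_{-b}\|g\|_b$. In other words,
$\Gamma^{-1}F''(t)$ is bounded in each of the norms $\|\cdot\|_{-b}$,
$|b|\leq b_0$. For $t\in\cK$ it is self-adjoint in $\|\cdot\|_0$. By Lemma 4.3
its spectrum lies in $[c,1]$ once $C_0$ is large. After decreasing $\delta$, the
Schwarz lemma shows that $\Psi'=1-\Gamma^{-1}F''$ has norm at most $1-c/2$ in
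$\|\cdot\|_0$, throughout $\cU$.

The three lines theorem, applied to $w^{-z/2}\Psi'w^{z/2}$ for
$0\leq{\rm Re}\,z\leq b_0$, bounds its norm in $\|\cdot\|_{-\theta b_0}$ by
$(1-c/2)^{1-\theta}C^\theta$. For small $\theta>0$ this is some $1-2\gamma<1$.
We set $b_1=\theta b_0$. As $\cU$ is convex, the Lipschitz bound for $\Psi$
follows. The bound for $\Psi_1$ follows from (\ref{upper}) and
$\cL_p\leq Cw_p\ln V$.

Lastly $\|j\|^2\leq CV^{-1}\sum_{p\neq0}E_p^{-1}w_p^{-1-b_1}$. This is at most
$C\ln V$ in both regimes, and at most $C$ in regime (I). From
$t^*=\Psi(t^*)-\lb j$ we get $\|t^*\|\leq\lb\|j\|/2\gamma\leq C$. $\Box$

\section{Expansion on lattices of exponential size}

PROPOSITION 5.1. {\it There are numbers $a_s(L)$, independent of $\beta$, such
that for all $s,k\geq0$ and all admissible $\beta$}
\begin{align}
|a_s(L)|&\leq D^C\big(C(s+\ln V)\big)^s\,,\label{coef}\\
\Big|\bra\cO\ket_L-\sum_{s<k}a_s(L)\beta^{-s}\Big|&\leq
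D^C\Big(\frac{C(k+\ln V)}\beta\Big)^k\,.\label{rem}
\end{align}

{\it Proof.} We (a) define a Langevin process for complex $\eps$ and (b) show
that it stays near $t^*$. We then show that it gives (c) an almost holomorphic
function of $\eps$, which (d) approximates $\bra\cO\ket_L$ for real $\eps$.
Step (e) is the Cauchy formula.

(a) Regard $(\cH_{\mathbb C},\|\cdot\|)$ as a real Hilbert space. By
Kirszbraun's theorem $\Psi$ and $\Psi_1$ extend from $\cU$ to the whole space
with the same Lipschitz constants. Average the extensions so that they commute
with lattice translations and with complex conjugation. Then convolve them with
a smooth radial probability density of small support. By the mean value
property of holomorphic functions they are unchanged on $\cU$, provided
$\delta$ is halved. We keep the names $\Psi,\Psi_1$ for the resulting smooth
maps. Their derivatives are globally bounded, and holomorphic on $\cU$, so the
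Schwarz lemma gives
\begin{equation}
\|\Psi'(t+\psi)-\Psi'(t)\|\leq C\|\psi\|_*\qquad
(t\in\cK,\ \psi\in\cH_{\mathbb C})\,.
\label{lip}
\end{equation}

Let $\eps$ be complex with $|\eps|\leq\eps_0:=(c_0/\ln V)^{1/2}$. The constant
$c_0\leq1$ will be decreased finitely many times, which does not affect the
other constants in (a)--(d). For $0\leq\tau\leq1$ the map
$\Psi_{\eps,\tau}=\Psi+\kappa\eps^2(\Psi_1-\tau j)$ is $(1-\gamma)$-Lipschitz
if $c_0$ is small. Let $B$ be a standard Brownian motion in $(\cH,|\cdot|)$, and
$\xi(\sigma)=\sqrt2\int_0^\sigma e^{\sigma'-\sigma}\Gamma^{-1/2}dB(\sigma')$.
Define $\psi(\sigma)$, $\sigma\geq0$, by
\begin{equation}
\psi(\sigma)=\eps\,\xi(\sigma)+\int_0^\sigma e^{\sigma'-\sigma}
\Big[\Psi_{\eps,\tau}\big(\tau t^*+\psi(\sigma')\big)-\Psi(\tau t^*)\Big]d\sigma'\,.
\label{lang}
\end{equation}
For each Brownian path this is an ordinary differential equation for
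$\psi-\eps\xi$. Its solution is global and smooth in $\tau$, ${\rm Re}\,\eps$
and ${\rm Im}\,\eps$. We shall repeatedly use the following form of Gronwall's
lemma: if $y(\sigma)\leq\int_0^\sigma e^{\sigma'-\sigma}[(1-\gamma)y+f]\,d\sigma'$,
then $y(\sigma)\leq\int_0^\sigma e^{\gamma(\sigma'-\sigma)}f\,d\sigma'$. Since
$\E\|\xi\|^2\leq CV$, it gives
\begin{equation}
\E\big(\|\psi\|^2+\|\partial_\eps\psi\|^2+\|\partial_{\bar\eps}\psi\|^2\big)\leq V^C\,.
\label{crude}
\end{equation}
This bound and those below are uniform in $\sigma$.

(b) Shifting $B$ by $\int_0^\sigma\eta$ adds $\sqrt2\,\eps\,\Gamma^{-1/2}\eta$ to
the bracket in (\ref{lang}). Since $\|\Gamma^{-1/2}\eta\|\leq C|\eta|$, it
changes $\psi(\sigma)$ by at most $C|\eps|(\int|\eta|^2)^{1/2}$ in the norm
$\|\cdot\|$. Put $\psi^\circ=\psi-\E\psi$. For $h\in\cH_{\mathbb C}$ one has
$|h_x|^2\leq C\ln V\,\|h\|^2$, so the Gaussian Poincar\'e inequality gives
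$\E|\psi^\circ_x|^2\leq C|\eps|^2\ln V$. Each $\osc_1(\psi^\circ,Q)$ therefore
has mean at most $C|\eps|\sqrt{\ln V}$, and it is a $C|\eps|$-Lipschitz
function of the noise. There are at most $V^2$ cubes. Gaussian concentration
and a union bound give
\begin{equation}
\Prob\big(\|\psi^\circ\|_*>C|\eps|\sqrt{\ln V}+u\big)\leq e^{-cu^2/|\eps|^2}
\qquad(u\geq0)\,.
\label{conc}
\end{equation}

The parameter $\tau$ serves to control the mean. At $\tau=0$ the equation is
translation invariant, so $\E\psi$ is a constant function and hence zero. The
$\tau$-derivative of the bracket in (\ref{lang}) is
\[
\Psi_{\eps,\tau}'\,\partial_\tau\psi+\big[\Psi'(\tau t^*+\psi)-\Psi'(\tau t^*)\big]t^*
+\kappa\eps^2(\Psi_1't^*-j)\,.
\]
By (\ref{lip}) and Proposition 4.1, the last two terms have norm at most
$C\min(1,\|\psi\|_*)+C|\eps|^2\ln V$. So $\mu(\tau)=\sup_\sigma\|\E\psi\|$ is
bounded, and with (\ref{conc}) we obtain
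\[
\mu(\tau)\leq C\int_0^\tau\big(\mu(\tau')+|\eps|\sqrt{\ln V}\,\big)\,d\tau'\,.
\]
Hence $\mu(1)\leq C|\eps|\sqrt{\ln V}$. From now on $\tau=1$. We have shown that
(\ref{conc}) holds for $\psi$ itself. For small $c_0$ the event
${\cal B}_\sigma=\{\|\psi(\sigma)\|_*>\delta/8\}$ therefore satisfies
\begin{equation}
\Prob({\cal B}_\sigma)\leq e^{-c/|\eps|^2}\,,
\label{bad}
\end{equation}
and each exponential moment of $\|\psi\|_*$ is bounded uniformly in $L$ and
$\eps$. Decreasing $c_0$ lets us absorb any fixed power $V^C$ into
$e^{-c/|\eps|^2}$.

(c) Outside ${\cal B}_\sigma$ the bracket in (\ref{lang}) is holomorphic in
$(\eps,\psi)$, so its $\bar\eps$-derivative is
$\Psi'_{\eps,1}\partial_{\bar\eps}\psi$. On ${\cal B}_\sigma$ that derivative has
norm at most $C(\|\partial_\eps\psi\|+\|\partial_{\bar\eps}\psi\|)$. By
(\ref{crude}), (\ref{bad}), the Cauchy--Schwarz inequality and Gronwall's lemma,
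\begin{equation}
\E\|\partial_{\bar\eps}\psi\|\leq V^Ce^{-c/|\eps|^2}\,.
\label{dbarpsi}
\end{equation}
In (\ref{poly}) replace $1/\beta$ by $\eps^2$ and $(N-1)/\beta$ by
$\lb+\kappa\eps^2$. By Proposition 4.1(a) and (\ref{bmo}), $O$ becomes a
holomorphic function on $\{|\eps|<2\}\times\cU$, bounded by $D^C$. Choose a
smooth $\chi:\cH_{\mathbb C}\to[0,1]$ that is $C$-Lipschitz for $\|\cdot\|_*$,
equal to $1$ for $\|\psi\|_*\leq\delta/4$ and to $0$ for
$\|\psi\|_*\geq\delta/2$. By Cauchy's estimates $\chi(\psi)O(t^*+\psi)$ has
first derivatives bounded by $D^C$. Set
\[
g_\sigma(\eps)=\E\big[\chi(\psi(\sigma))\,O(t^*+\psi(\sigma))\big]\,.
\]
This function is $C^1$ by (\ref{crude}), and even by the symmetry $B\mapsto-B$.
Splitting once more according to ${\cal B}_\sigma$ and using (\ref{dbarpsi}), we
find
\begin{equation}
|g_\sigma(\eps)|\leq D^C\,,\qquad
|\partial_{\bar\eps}g_\sigma(\eps)|\leq D^Ce^{-c/|\eps|^2}\qquad(|\eps|\leq\eps_0)\,.
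\label{dbar}
\end{equation}

(d) Let $\eps=\beta^{-1/2}\leq\eps_0$ with $\beta$ admissible. Then
$t=t^*+\psi$ is real. By (\ref{F}), (\ref{lang}) and $t^*=\Psi(t^*)-\lb j$ it
solves
\begin{equation}
dt=\big(-\beta^{-1}\Gamma^{-1}\cS'(t)+\zeta\big)\,d\sigma+\sqrt2\,\eps\,\Gamma^{-1/2}dB\,,
\label{true}
\end{equation}
where $\zeta$ vanishes outside ${\cal B}_\sigma$. Since $|Y_{ee}|\leq1$ for real
fields, $\|\zeta\|_0\leq V^Ce^{C\|\psi\|_*}$. So
$\E\|\zeta\|_0\leq V^Ce^{-c\beta}$ by (b).

Let $\tilde t$ solve (\ref{true}) with $\zeta=0$ and the same $B$, starting from
an independent sample of $\nu$. As $\cS$ is uniformly convex, this diffusion
does not explode and has law $\nu$ at all times. From
$\cS''/\beta\geq-\Delta\geq c\,\Gamma/\ln V$ we get
\[
\frac d{d\sigma}\|t-\tilde t\|_0\leq-\frac c{\ln V}\,\|t-\tilde t\|_0+\|\zeta\|_0\,.
\]
Thus $\limsup_{\sigma\to\infty}\E\|t-\tilde t\|_0\leq V^Ce^{-c\beta}$. The same
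bound, multiplied by $D^C$, then holds for the difference between
$g_\sigma(\eps)$ and $\nu(\chi(\cdot-t^*)O)$. Together with (\ref{bad}) and
Markov's inequality it also gives
$\nu(\chi(\cdot-t^*)\neq1)\leq V^Ce^{-c\beta}$. Removing $\chi$ by
(\ref{apriori}), we arrive at
\begin{equation}
\limsup_{\sigma\to\infty}|\bra\cO\ket_L-g_\sigma(\beta^{-1/2})|\leq D^Ce^{-c\beta}\,.
\label{real}
\end{equation}

(e) For $|\eps|\leq\eps_0/2$ the Cauchy--Pompeiu formula reads
\[
g_\sigma(\eps)=\frac1{2\pi i}\oint_{|z|=\eps_0}\frac{g_\sigma(z)\,dz}{z-\eps}
-\frac1\pi\int_{|z|<\eps_0}\frac{\partial_{\bar z}g_\sigma(z)}{z-\eps}\,d^2z\,.
\]
Insert $(z-\eps)^{-1}=\sum_{n<2k}\eps^nz^{-n-1}+(\eps/z)^{2k}(z-\eps)^{-1}$.
The odd powers drop out because $g_\sigma$ is even. We use (\ref{dbar}),
$\eps_0^{-2}=c_0^{-1}\ln V$ and $|z|^{-2k}e^{-c/|z|^2}\leq(k/c)^k$. It follows
that the coefficient of $\eps^{2s}$ obeys (\ref{coef}), and that the remainder
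is at most $D^C(C(k+\ln V)|\eps|^2)^k$.

Choose a sequence $\sigma\to\infty$ along which all coefficients converge, and
call the limits $a_s(L)$. With (\ref{real}) and $e^{-c\beta}\leq(Ck/\beta)^k$
this proves (\ref{rem}) for $\beta\geq4\eps_0^{-2}$. For smaller $\beta$ we may
assume $C\ln V/\beta\geq2$ by enlarging $C$. Then (\ref{rem}) follows from
(\ref{apriori}) and (\ref{coef}) by summing a geometric series. $\Box$

\section{Uniform large $N$ expansion for $W_r$}

Theorem 3.1 of \cite{NS} states that for fixed $L$ and $\lb$
\begin{equation}
W_r(L)\sim\frac{\lb^r}{(N+1)^{r-1}}\sum_{s\geq0}\frac{W_r^{(s)}(L)}{(N+1)^s}\,,
\label{NSexp}
\end{equation}
with coefficients given by the Laplace expansion around the saddle point
(\ref{saddle}). We now remove the restriction to fixed $L$.

THEOREM 6.1. {\it Let $d\geq2$, $r\geq1$ and $\lb=(N+1)/\beta>0$ be fixed.
There are $C,\alpha>0$, depending only on $d,r,\lb$, such that the following
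holds for all $N\geq2$, $D\geq2$, $L\geq\max(D,3)$ and all points
$x_1,y_1,\ldots,x_r,y_r\in Q_D$.

(1) The limits $W_r(\infty)$ and $W_r^{(s)}(\infty)$ as $L\to\infty$ exist, and
for all $s\geq0$
\begin{gather*}
|W_r(L)-W_r(\infty)|\leq D^CN^{1/2}L^{-\alpha}\,,\\
|W_r^{(s)}(L)|\leq D^CC^ss!\,,\qquad
|W_r^{(s)}(L)-W_r^{(s)}(\infty)|\leq D^CC^ss!\,L^{-\alpha}\,.
\end{gather*}
(2) For all $k\geq0$, and also for $L=\infty$,}
\begin{equation}
\Big|\frac{(N+1)^{r-1}}{\lb^r}\,W_r(L)-\sum_{s<k}\frac{W_r^{(s)}(L)}{(N+1)^s}\Big|
\leq D^C\,\frac{C^k\,k!}{(N+1)^k}\,.
\label{main}
\end{equation}

{\it Remarks.} (i) There is no condition relating $L$, $N$ and $k$, and no
smallness condition on $\lb$. The termwise limits computed in \cite{DNW} for
correlators at fixed points are thus the true asymptotic coefficients of the
infinite system.

(ii) Some dependence on $D$ is unavoidable in $d=2$, where the leading
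coefficient already grows like $\ln|x-y|$. We do not claim that a power of $D$
is optimal.

{\it Proof.} We work in both regimes. We show (a) that the $a_s(L)$ converge,
(b) that $\ln V$ can be removed from (\ref{rem}), and (c) that these bounds pass
to connected functions.

(a) Let $L\leq L'\leq2L$, $J=\ln L$ and $\Delta_s=a_s(L)-a_s(L')$. Put
$n=\lfloor\theta J\rfloor$, where $\theta\leq1$ is small, and let $A$ be large.
Both constants are fixed below. Suppose $n\geq1$ and consider the polynomial
$\pi(u)=\sum_{s<n}\Delta_s(AJ)^{-s}u^s$. For admissible $\beta\in[AJ,2AJ]$,
Propositions 3.1 and 5.1 give
\[
|\pi(AJ/\beta)|\leq D^C\big[(C/A)^n+(AJ)^{1/2}L^{-\alpha}\big]\,,
\]
with $C$ independent of $A$ and $\theta$. The admissible values contain an
arithmetic progression of fixed step. For large $A$ we can therefore choose $n$
of them in $[AJ,2AJ]$, at mutual distance at least $AJ/2n$. The nodes
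$u=AJ/\beta$ lie in $[\frac12,1]$ and are $1/8n$ apart. By Lagrange
interpolation each coefficient of $\pi$ is at most the largest modulus at a
node, multiplied by
\[
\sum_{i<n}\frac{(16n)^{n-1}}{i!\,(n-1-i)!}\leq90^n\,.
\]
Choose $A$ with $90C/A\leq1/e$, and $\theta$ with $90^\theta\leq e^{\alpha/2}$.
For some $\alpha_1>0$ and all $s<n$ we then have
\begin{equation}
|\Delta_s|\leq D^C\big(C(s+J)\big)^sL^{-\alpha_1}\,.
\label{diff}
\end{equation}
For $s\geq n$, which includes the case $n=0$, the bound (\ref{diff}) follows
directly from (\ref{coef}), because then $L^{\alpha_1}\leq C^{s+1}$.

Now $(s+J)^s\leq s!\,(2/\alpha_1)^se^{\alpha_1(s+J)/2}$, so
$|\Delta_s|\leq D^CC^ss!\,L^{-\alpha_1/2}$. Summing over dyadic sizes shows that
$a_s(\infty)=\lim a_s(L)$ exists. At the smallest size $L=\max(D,3)$ we use
(\ref{coef}) and $(s+\ln V)^s\leq s!\,e^sV$. Altogether
\begin{equation}
|a_s(L)|\leq D^CC^ss!\,,\qquad|a_s(L)-a_s(\infty)|\leq D^CC^ss!\,L^{-\alpha}\,.
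\label{as}
\end{equation}

(b) Denote the left hand side of (\ref{rem}) by ${\cal R}_k(L)$. Take a new
large constant $A$, and set $n=\lfloor\beta/A\rfloor$,
$\ell=\lceil e^{\beta/A}\rceil$. For large $A$ the terms $C^ss!\,\beta^{-s}$
from (\ref{as}) decrease at least by a factor $2$ at each step, as long as
$s\leq n$. We claim that
\begin{equation}
{\cal R}_n(L)\leq D^Ce^{-c\beta}\qquad\mbox{for all }L\,.
\label{opt}
\end{equation}
If $\ell<\max(D,3)$ or $n=0$, then $e^{\beta/A}\leq D^2$, and (\ref{opt})
follows from (\ref{apriori}) and (\ref{as}). Assume neither holds. For
$L\leq\ell$ we have $n+\ln V\leq(2d+1)\beta/A$, so (\ref{rem}) gives
${\cal R}_n(L)\leq D^Ce^{-n}$ if $A$ is large. For $L>\ell$, (\ref{rate}) and
(\ref{as}) give
\[
{\cal R}_n(L)\leq{\cal R}_n(\ell)+D^C\beta^{1/2}\ell^{-\alpha}\,.
\]
This proves (\ref{opt}).

For $k\leq n$ we add to (\ref{opt}) the terms with $k\leq s<n$, and use
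$e^{-c\beta}\leq k!\,(c\beta)^{-k}$. For $k>n$ we have $\beta<Ak$, so that
$s!\,\beta^{-s}\leq(eA)^kk!\,\beta^{-k}$ for all $s\leq k$. In that case we
bound $\bra\cO\ket_L$ and each term of the sum separately. In both cases
\begin{equation}
{\cal R}_k(L)\leq D^CC^kk!\,\beta^{-k}\,.
\label{gevrey}
\end{equation}
By (\ref{rate}) and (\ref{as}) this extends to $L=\infty$.

(c) $W_r$ is a fixed polynomial in averages of the form (\ref{obs}), with at
most $r$ factors. The bounds (\ref{rate}), (\ref{as}) and (\ref{gevrey}) are
stable under products. Indeed, if $f_s$ are the coefficients of $f$ and
$\varrho_k$ denotes the signed remainder, then
\[
\varrho_k(fg)=\varrho_k(f)\,g+\sum_{s<k}f_s\,\beta^{-s}\varrho_{k-s}(g)\,,
\]
and $s!\,(k-s)!\leq k!$. So these bounds hold for $W_r$. In regime (I),
$\beta=(N+1)/\lb$. Since asymptotic expansions are unique, the coefficients at
finite $L$ are those of (\ref{NSexp}), and the first $r-1$ of them vanish. We
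apply (\ref{gevrey}) at order $k+r-1$ and use $(k+r-1)!\leq C^{k+1}k!$. This
completes the proof. $\Box$

Taking $k$ proportional to $N$ in (\ref{main}) gives

COROLLARY 6.2. {\it There is $c>0$ such that the expansion, truncated after
$\lfloor cN\rfloor$ terms, has error at most $D^Ce^{-cN}$ for all $L\leq\infty$.
Its Borel transform converges in a disc independent of $L$ and of the points.}

For fixed $N$ and $L$ let
$W_r\sim\beta^{-r}\sum_{s\geq0}w_r^{(s)}(L)\beta^{-s}$ be the standard
perturbative expansion \cite[Eq.~(2.9)]{NSW}. The proof in regime (II) gives

COROLLARY 6.3. {\it Fix $d\geq2$, $N\geq2$ and $r\geq1$. The coefficients
$w_r^{(s)}(L)$ converge as $L\to\infty$ and obey the bounds (\ref{as}). For all
$\beta\geq1$, $k\geq0$ and $L\leq\infty$,}
\[
\Big|\beta^rW_r(L)-\sum_{s<k}w_r^{(s)}(L)\,\beta^{-s}\Big|\leq D^CC^kk!\,\beta^{-k}\,.
\]

By \cite[Eq.~(2.20)]{NSW}, the perturbative coefficients of the compact
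${\rm O}(N+1)$ model on the same lattice are $(-1)^{r+s}w_r^{(s)}(L)$. Hence

COROLLARY 6.4. {\it For the ${\rm O}(N+1)$ model on periodic lattices of
dimension $d\geq2$, every perturbative coefficient of an invariant correlation
function has an infinite volume limit, and the bounds (\ref{as}) hold.}

For $d=2$ this is the lattice counterpart of David's infrared finiteness theorem
\cite{David} that was anticipated in \cite{NSW}. It concerns the coefficients
only, and does not assert asymptoticity for the compact model in infinite
volume.

\section{Conclusions}

In the hyperbolic sigma-models the large $N$ expansion and the thermodynamic
limit can be interchanged to all orders, for every coupling and every
$d\geq2$. This settles the uniformity problem of \cite{NS}, with a remainder of
the factorial size familiar from Laplace integrals in a fixed number of
variables. The same conclusion holds for perturbation theory, including the
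two-dimensional case.

Two stronger statements are not proved here. The first is Borel summability in
infinite volume. It would follow from (\ref{main}) extended to a complex
half-plane in $N$, with exact analyticity there, whereas our method gives
analyticity only up to exponentially small errors. The second is a description
of the correlators at large separation for fixed $N$, which the factor $D^C$
puts out of reach. In particular the triviality question of \cite{NS} is not
decided by these results.

\begin{thebibliography}{99}
\bibitem{BL} H.~Brascamp and E.~Lieb, On extensions of the Brunn--Minkowski and
Pr\'ekopa--Leindler theorems, J.~Funct.~Anal. {\bf 22} (1976) 366.
\bibitem{BFLLS} J.~Bricmont, J.-R.~Fontaine, J.~Lebowitz, E.~Lieb and
T.~Spencer, Lattice systems with a continuous symmetry III,
Commun.~Math.~Phys. {\bf 78} (1981) 545.
\bibitem{Dario} P.~Dario, Quantitative homogenization of the disordered
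$\nabla\phi$ model, arXiv:1810.06428.
\bibitem{David} F.~David, Cancellations of infrared divergences in the
two-dimensional non-linear $\sigma$-models, Commun.~Math.~Phys. {\bf 81} (1981)
149.
\bibitem{DNW} A.~Duncan, M.~Niedermaier and P.~Weisz, Noncompact sigma-models:
Large $N$ expansion and thermodynamic limit, Nucl.~Phys. {\bf B791} (2008) 193
[arXiv:0706.2929].
\bibitem{Dyn} E.~Dyn'kin, The pseudoanalytic extension, J.~Anal.~Math. {\bf 60}
(1993) 45.
\bibitem{GO} A.~Giuliani and S.~Ott, Low temperature asymptotic expansion for
classical $O(N)$ vector models, arXiv:2302.07299.
\bibitem{KS} N.~Kerzman and E.~Stein, The Cauchy kernel, the Szeg\H{o} kernel,
and the Riemann mapping function, Math.~Ann. {\bf 236} (1978) 85.
\bibitem{kupi} A.~Kupiainen, On the $1/n$ expansion, Commun.~Math.~Phys.
{\bf 73} (1980) 273.
\bibitem{Maurey} B.~Maurey, Some deviation inequalities, Geom.~Funct.~Anal.
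{\bf 1} (1991) 188.
\bibitem{NRV} F.~Nazarov, A.~Reznikov and A.~Volberg, The proof of $A_2$
conjecture in a geometrically doubling metric space, arXiv:1106.1342.
\bibitem{NS} M.~Niedermaier and E.~Seiler, On the large $N$ expansion in
hyperbolic sigma-models, arXiv:0711.3756.
\bibitem{NSW} M.~Niedermaier, E.~Seiler and P.~Weisz, Perturbative and
nonperturbative correspondences between compact and non-compact sigma-models,
Nucl.~Phys. {\bf B788} (2008) 89 [arXiv:hep-th/0703212].
\bibitem{SZZ} H.~Shen, R.~Zhu and X.~Zhu, An SPDE approach to perturbation
theory of $\Phi^4_2$: asymptoticity and short distance behavior,
Ann.~Appl.~Probab. {\bf 33} (2023).
\bibitem{SZ} T.~Spencer and M.~Zirnbauer, Spontaneous symmetry breaking of a
hyperbolic sigma model in three dimensions, Commun.~Math.~Phys. {\bf 252}
(2004) 167 [arXiv:math-ph/0410032].
\end{thebibliography}

\end{document}
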